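\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newcommand{\Rm}{{\mathbb R}}
\newcommand{\Tm}{{\mathbb T}}
\newcommand{\Zm}{{\mathbb Z}}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\calC}{{\mathcal C}}
\newcommand{\calG}{{\mathcal G}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Optimal Bounds on KPP Front Speeds\\ in Terms of the Effective Diffusivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For periodic incompressible flows in two dimensions, the ratio of the minimal KPP front speed to the square root of the effective diffusivity is known to lie between two constants that depend only on the reaction rate $r=f'(0)$. We find the asymptotics of the best such constants. As $r\to\infty$, the upper one is asymptotic to $2\sqrt\pi\,r/(\ln r)^{3/2}$ and the lower one converges to $2\sqrt3$. As $r\to0$, each differs from $2\sqrt r$ by a term of exact order $r$. We also show that a flow-independent lower bound holds in every dimension for the faster of two fronts moving in opposite directions.
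\end{abstract}

\section{Introduction}

We study the speed of fronts for the reaction-advection-diffusion equation
\begin{equation}\label{rd}
T_t+u\cdot\nabla T=\Delta T+f(T)
\end{equation}
on $\Rm^n$, $n\ge2$. By a \emph{flow} we always mean a Lipschitz vector field $u$ which is $1$-periodic, divergence-free, and has mean zero on $\Tm^n$. Its amplitude is not restricted. The reaction $f\in C^{1,\alpha}([0,1])$ is of KPP type: it vanishes at $0$ and $1$, is non-increasing near $1$, and satisfies $0<f(s)\le f'(0)s$ on $(0,1)$. We write
\[
r=f'(0).
\]

A pulsating front in the direction of a unit vector $e$ is a solution $T=U(x\cdot e-ct,x)$ of \eqref{rd} such that $U(s,x)$ is periodic in $x$, tends to $1$ as $s\to-\infty$, and tends to $0$ as $s\to+\infty$. Such fronts exist exactly when $c$ is at least a minimal speed \cite{BH}. This speed depends on $f$ only through $r$ \cite{BHN1}, and we denote it by $c_e^*(u,r)$.

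A much more accessible quantity is the effective diffusivity of $u$ in the direction $e$,
\begin{equation}\label{De}
D_e(u)=1+\int_{\Tm^n}|\nabla\chi_e|^2dx,
\qquad\text{where}\qquad
-\Delta\chi_e+u\cdot\nabla\chi_e=u\cdot e
\end{equation}
and $\chi_e$ is periodic with mean zero. Homogenization predicts $c_e^*\approx2\sqrt{rD_e}$ for a fixed flow and a weak reaction. Building on the work of Novikov and Ryzhik \cite{NR} on cellular flows, Ryzhik and Zlato\v s \cite[Theorem 1.1]{RZ} proved that in two dimensions the two quantities can be compared uniformly in the flow:
\begin{equation}\label{RZ1}
\frac{\sqrt r}{C(1+\sqrt r)}\le\frac{c_e^*(u,r)}{\sqrt{D_e(u)}}\le C(\sqrt r+r)
\end{equation}
with a universal $C$, and for small $r$,
\begin{equation}\label{RZ2}
\bigg|\frac{c_e^*(u,r)}{2\sqrt{rD_e(u)}}-1\bigg|\le Cr^{1/4}.
\end{equation}
They also showed, using shear flows, that the lower bound in \eqref{RZ1} has the correct order for large $r$. Zlato\v s later found the limits of $c_e^*(Au,r)/A$ and $D_e(Au)/A^2$ as $A\to\infty$ for each fixed flow \cite{Z1}. In \cite{Z2} he extended the comparison to all combustion-type reactions, with the upper constant taken from \eqref{RZ1}, and showed that it fails when $n\ge3$. For the standard cellular flow, the dependence of the speed on $r$ has been described by matched asymptotics in \cite{TV}. To our knowledge, neither the upper bound in \eqref{RZ1} nor the rate in \eqref{RZ2} has been improved or shown to be optimal.

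It turns out that neither is optimal. Let
\[
K_+(r)=\sup_{u,e}\frac{c_e^*(u,r)}{\sqrt{D_e(u)}},\qquad
K_-(r)=\inf_{u,e}\frac{c_e^*(u,r)}{\sqrt{D_e(u)}},
\]
where $u$ ranges over all flows on $\Rm^2$ and $e$ over all unit vectors. These are the best functions of $r$ that can stand on the two sides of \eqref{RZ1}. Our main result describes them at both ends of the range of $r$.

\begin{thm}\label{thm-main}
There is a universal constant $C>0$ for which the following holds.

(i) We have $K_+(r)\le C\big(\sqrt r+r(\ln(2+r))^{-3/2}\big)$ for all $r>0$, and as $r\to\infty$,
\begin{equation}\label{main-up}
K_+(r)=\frac{2\sqrt\pi\,r}{(\ln r)^{3/2}}\bigg(1+O\bigg(\sqrt{\frac{\ln\ln r}{\ln r}}\,\bigg)\bigg).
\end{equation}

(ii) For all $r>0$,
\begin{equation}\label{main-low}
2\sqrt3\,\frac{\sqrt r}{C+\sqrt r}\le K_-(r)\le2\sqrt3.
\end{equation}

(iii) For all flows $u$ on $\Rm^2$, all unit vectors $e$, and all $r>0$,
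\begin{equation}\label{main-small}
\bigg|\frac{c_e^*(u,r)}{2\sqrt{rD_e(u)}}-1\bigg|\le C\sqrt r.
\end{equation}
This rate is optimal: $K_+(r)\ge2\sqrt r+r/C$ and $K_-(r)\le2\sqrt r-r/C$ when $r\le1/C$.
\end{thm}

The constant in (ii) and the rate in (iii) come from shear flows. The flows that realize \eqref{main-up} are quite different. They consist of a row of needle-shaped eddies of length about $1$, whose widths and mutual distances are of order $r^{-1/2}$. The front crosses each eddy almost instantly, and needs a time of about $(\ln r)/2r$ to ignite the next one. The effective diffusivity is controlled by the conductance between two neighboring tips, which is about $(\ln r)/\pi$. These two logarithms account for both the exponent $3/2$ and the constant $2\sqrt\pi$. Most of our work goes into showing that no flow does asymptotically better.

\medskip
{\it Remark.} The front speed is monotone in $f$. Hence, as in \cite{Z2}, the upper bounds in (i) apply to every combustion-type reaction, with $r=\sup_sf(s)/s$. This improves the upper constant in \cite[Theorem 1.1]{Z2} as well.
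\medskip

In dimensions $n\ge3$ the speed $c_e^*$ can be much smaller than $\sqrt{D_e}$. Our second result shows that this cannot happen in the directions $e$ and $-e$ at the same time.

\begin{thm}\label{thm-nd}
For each $n\ge2$ there is $C_n>0$ such that for all flows $u$ on $\Rm^n$, all unit vectors $e$, and all $r>0$,
\begin{equation}\label{nd}
\max\{c_e^*(u,r),c_{-e}^*(u,r)\}\ge\frac{\sqrt r}{3+C_n\sqrt r}\,\sqrt{D_e(u)}.
\end{equation}
\end{thm}

The two speeds coincide if $u(-x)=-u(x)$, so the lower bound in \eqref{RZ1} holds for such flows in any dimension. The closest earlier result is \cite[Theorem 2.1]{Z2}, which bounds from below, in any dimension, the absolute value of the short-time displacement of a passive tracer in terms of $\sqrt{D_e}$.

In Section~\ref{sec-2d} we prove the estimates in Theorem~\ref{thm-main} that hold for all flows. We start from the same eigenvalue problem as \cite{NR,RZ}, and we use their maximum principle bound (Proposition~\ref{prop-grid}). Two other tools are classical: the level set method of Talenti \cite{Ta} and the length--area method \cite{Ah}. Section~\ref{sec-ex} contains the proof of Theorem~\ref{thm-nd} and the examples that establish the sharpness claims in Theorem~\ref{thm-main}.

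\section{Flow-independent bounds on the front speed}\label{sec-2d}

Below, $C$ denotes universal constants that may change from line to line. Integrals and norms are over the torus unless another domain is indicated.

\subsection{The variational principle and an integral identity}

In this subsection the dimension is arbitrary. Let
\[
L=\Delta-u\cdot\nabla,\qquad L^*=\Delta+u\cdot\nabla.
\]
We use the following known facts; see \cite{BH,BHN1} and \cite[Section 2.2]{RZ}.

\begin{prop}\label{prop-var}
For each $\lambda\ge0$ there is a unique $\mu=\mu_e(\lambda)$ for which the problem
\begin{equation}\label{eig}
L\psi=\mu\psi,\qquad\psi>0,\qquad\psi(x)\exp(\lambda x\cdot e)\ \text{is $1$-periodic}
\end{equation}
has a solution $\psi\in C^2(\Rm^n)$. The function $\mu_e$ is continuous and convex, $\mu_e(0)=0$, and
\[
c_e^*(u,r)=\inf_{\lambda>0}\frac{r+\mu_e(\lambda)}{\lambda}.
\]
\end{prop}

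We will work with three functions,
\[
\zeta=\ln\psi,\qquad\Psi=\lambda(\chi_e-x\cdot e),\qquad\Phi=\lambda(\chi_e^*-x\cdot e),
\]
where $\chi_e^*$ is the corrector from \eqref{De} for the flow $-u$. They belong to $C^2$ and satisfy
\begin{equation}\label{three}
L\zeta=\mu-|\nabla\zeta|^2,\qquad L\Psi=0,\qquad L^*\Phi=0.
\end{equation}
Each is the sum of $-\lambda x\cdot e$ and a periodic function. We denote the periodic parts by $\tilde\zeta,\tilde\Psi,\tilde\Phi$, and normalize $\psi$ so that all three have mean zero. Integration of the first equation in \eqref{three} gives
\begin{equation}\label{mu}
\mu=\|\nabla\zeta\|_2^2=\lambda^2+\|\nabla\tilde\zeta\|_2^2.
\end{equation}
Together with convexity, this shows that $\mu_e$ is an increasing bijection of $[0,\infty)$. Let $\lambda_e(\mu)$ be its inverse, and define
\[
E=E(\mu)=\lambda_e(\mu)^2D_e(u).
\]
The variational principle now reads
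\begin{equation}\label{var}
\frac{c_e^*(u,r)}{\sqrt{D_e(u)}}=\inf_{\mu>0}\frac{r+\mu}{\sqrt{E(\mu)}}.
\end{equation}
Both $\lambda_e(\mu)$ and $\mu/\lambda_e(\mu)$ are non-decreasing. Considering $\mu\le r$ and $\mu\ge r$ separately, we obtain
\begin{equation}\label{var-low}
c_e^*(u,r)\ge\frac r{\lambda_e(r)}.
\end{equation}

By \eqref{three}, $\Delta(\Psi+\Phi)=u\cdot\nabla(\Psi-\Phi)$. Multiplying this by the periodic function $\Psi-\Phi$ and integrating, we find
\begin{equation}\label{energy}
\|\nabla\Phi\|_2^2=\|\nabla\Psi\|_2^2=E.
\end{equation}
Finally, the periodic function
\[
g=\zeta-\Phi
\]
satisfies $u\cdot\nabla g=\Delta(\zeta+\Phi)+|\nabla\zeta|^2-\mu$. We multiply this by $\exp(pg)$, with $p>0$, and integrate. The left side integrates to zero, and $\nabla g\cdot\nabla(\zeta+\Phi)=|\nabla\zeta|^2-|\nabla\Phi|^2$. The result is an identity in which the flow no longer appears:
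\begin{equation}\label{identity}
\int\exp(pg)\big(\mu+(p-1)|\nabla\zeta|^2\big)dx=p\int\exp(pg)|\nabla\Phi|^2dx.
\end{equation}

\subsection{The proof of Theorem \ref{thm-main}}

The theorem rests on two lemmas about $E(\mu)$, both valid for every flow on $\Rm^2$ and every direction $e$.

\begin{lemma}\label{lem-A}
For all $\mu>0$,
\begin{equation}\label{E-up}
\sqrt{E(\mu)}\le\frac\mu{2\sqrt3}+C\sqrt\mu.
\end{equation}
For $0<\mu\le1$ we also have
\begin{equation}\label{E-small}
\bigg|\ln\frac{E(\mu)}\mu\bigg|\le C\sqrt\mu.
\end{equation}
\end{lemma}

\begin{lemma}\label{lem-B}
There is a universal $\mu_0$ such that for $\mu\ge\mu_0$,
\begin{equation}\label{E-low}
E(\mu)\ge\frac{(\ln\mu)^3}{4\pi}\bigg(1-C\sqrt{\frac{\ln\ln\mu}{\ln\mu}}\,\bigg).
\end{equation}
\end{lemma}

Let us first deduce the theorem from them. If $r\le1$, the choice $\mu=r$ in \eqref{var} and \eqref{E-small} give
\begin{equation}\label{K-small}
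K_+(r)\le2\sqrt r\,(1+C\sqrt r).
\end{equation}
If $r\ge1$, the choice $\mu=1$ gives $K_+(r)\le Cr$, so \eqref{K-small} holds for all $r$. For large $r$ we take $\mu=r/\ln r$, and \eqref{E-low} yields the inequality ``$\le$'' in \eqref{main-up}. This and \eqref{K-small} imply the first claim in (i).

The lower bound in \eqref{main-low} follows from \eqref{var-low} and \eqref{E-up}. Next, using \eqref{E-small} for $\mu\le1$ and \eqref{E-up} for $\mu\ge1$, we have for all $\mu>0$
\[
\sqrt{E(\mu)}\le\sqrt\mu+C\mu\le(r+\mu)\Big(\frac1{2\sqrt r}+C\Big).
\]
Hence $K_-(r)\ge2\sqrt r/(1+C\sqrt r)$ by \eqref{var}. With \eqref{K-small}, this proves \eqref{main-small}.

The remaining claims assert the existence of particular flows. Example~\ref{ex-shear} gives the upper bound in \eqref{main-low} and the optimality in (iii). Example~\ref{ex-needle} gives ``$\ge$'' in \eqref{main-up}. \qed

\subsection{The proof of Lemma \ref{lem-A}}

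We need two propositions. The first is Talenti's argument \cite{Ta}, on which an incompressible drift has no effect. Drift-independent bounds similar to \eqref{S-low} appear in \cite{BKNR}.

\begin{prop}\label{prop-level}
Let $S\in C^2(\Tm^n)$ have mean zero and satisfy $LS\le\mu$. Put
\[
m(t)=|\{S<t\}|,\qquad Q(t)=\int_{\{S<t\}}|\nabla S|^2dx,\qquad P(t)={\mathcal H}^{n-1}(\{S=t\}).
\]
Then $Q$ is Lipschitz, and for almost all $t$,
\begin{equation}\label{talenti}
Q'\le\mu m,\qquad P^2\le Q'm'.
\end{equation}
Moreover, with $C_n$ depending only on $n$,
\begin{equation}\label{S-low}
S\ge-C_n\mu.
\end{equation}
\end{prop}

\begin{proof}
Multiply $LS\le\mu$ by $\min\{(t+\eps-S)_+,\eps\}$ and integrate. The drift term vanishes, so $Q(t+\eps)-Q(t)\le\mu\eps\,m(t+\eps)$. The coarea formula and the Schwarz inequality give
\[
\Big(\int_t^{t+\eps}P(s)\,ds\Big)^2\le\big(Q(t+\eps)-Q(t)\big)\big(m(t+\eps)-m(t)\big).
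\]
Letting $\eps\to0$ proves \eqref{talenti}. The isoperimetric inequality on $\Tm^n$ gives $(m(1-m))^{1-1/n}\le C_nP$ for almost all $t$. Since $S$ has mean zero and $m$ is monotone,
\[
-\min S=\int_{\min S}^{\max S}(1-m)\,dt\le\mu\int_{\min S}^{\max S}\frac{m(1-m)m'}{P^2}\,dt
\le C_n\mu\int_0^1(s(1-s))^{\frac2n-1}ds.
\]
The last integral is finite.
\end{proof}

For the rest of Section~\ref{sec-2d} we let $n=2$. The \emph{grid} with vertex $(a_1,a_2)$ is the connected set $\{x_1\in a_1+\Zm\}\cup\{x_2\in a_2+\Zm\}$. The next proposition is a variant of the oscillation bound in \cite{NR,RZ}.

\begin{prop}\label{prop-grid}
(a) If $I_1,I_2\subset[0,1)$ have measure at least $\eta>0$, then $|\tilde\zeta|\le C\sqrt{\mu/\eta}$ on some grid with vertex in $I_1\times I_2$.

(b) If $q$ is one of $\tilde\zeta,\pm\tilde\Psi,\pm\tilde\Phi$ and $\calG$ is a grid, then $\max q\le\max_{\calG}q+\sqrt2\lambda$.

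(c) We have $\tilde\zeta\le C\sqrt\mu$ and $|\tilde\Psi|+|\tilde\Phi|\le C\sqrt E$.
\end{prop}

\begin{proof}
For any mean-zero $q\in C^1(\Tm^2)$, the one-dimensional Sobolev inequality and the Poincar\'e inequality give
\begin{equation}\label{slices}
\int_0^1\max_{x_2}q^2\,dx_1+\int_0^1\max_{x_1}q^2\,dx_2\le C\|\nabla q\|_2^2.
\end{equation}
This and \eqref{mu} prove (a). The functions $\psi,\pm\Psi,\pm\Phi$, and hence also $\zeta$, obey the maximum principle on each square cut out by $\calG$. The oscillation of $\lambda x\cdot e$ on such a square is at most $\sqrt2\lambda$, which proves (b). By \eqref{slices}, each $q$ in (b) is at most $C\|\nabla q\|_2$ on some grid. Thus (c) follows from (b), \eqref{mu}, \eqref{energy}, and $\lambda^2\le\min\{\mu,E\}$.
\end{proof}

We now apply Proposition~\ref{prop-level} to
\[
S=\zeta-\Psi=\tilde\zeta-\tilde\Psi,\qquad LS=\mu-|\nabla\zeta|^2\le\mu.
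\]
The constant in \eqref{E-up} arises because the length of most level sets of $S$ cannot be much smaller than $2$. To make this precise, let $\eta(t)=(1-P(t)/2)_+$. We claim that
\begin{equation}\label{defect}
\int_{\min S}^{\max S}\eta(t)m(t)\,dt\le C\sqrt\mu.
\end{equation}
Let $t_-=\min(-\tilde\Psi)$ and $t_+=\max(-\tilde\Psi)$, so that $\tilde\zeta+t_-\le S\le\tilde\zeta+t_+$. Then $\max S\le t_++C\sqrt\mu$ by Proposition~\ref{prop-grid}(c), and
\[
\int_{-\infty}^{t_-}m(t)\,dt=\int(t_--S)_+\,dx\le\|\tilde\zeta\|_1\le C\sqrt\mu.
\]
It therefore suffices to estimate the integral of $\eta$ over $(t_-,t_+)$.

By Sard's theorem, almost every $t\in(t_-,t_+)$ is a regular value of $S$. Fix such a $t$ with $\eta=\eta(t)>0$. Almost every vertical circle in $\Tm^2$ meets $\{S=t\}$ transversally, and so in an even number of points. The integral of this number over $x_1$ is at most $P(t)$. Hence the vertical circles that miss $\{S=t\}$ have measure at least $\eta$, and the same is true for the horizontal ones. Proposition~\ref{prop-grid}(a) provides a grid on which $S\ne t$ and $|\tilde\zeta|\le C\sqrt{\mu/\eta}$. As the grid is connected, $S-t$ has one sign on it.

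If $S>t$ on the grid, then $\tilde\Psi\le-t+C\sqrt{\mu/\eta}$ there. Proposition~\ref{prop-grid}(b) and $\lambda\le\sqrt\mu$ then give $t-t_-\le C\sqrt{\mu/\eta}$. If $S<t$ on the grid, the same argument for $-\tilde\Psi$ gives $t_+-t\le C\sqrt{\mu/\eta}$. In both cases
\[
\eta(t)\le\min\bigg\{1,\frac{C\mu}{\dist(t,\{t_-,t_+\})^2}\bigg\},
\]
and integration in $t$ proves \eqref{defect}.

Since $1\le P^2/4+2\eta$, it follows from \eqref{talenti} that
\[
Q'\le\tfrac14Q'P^2+2\eta Q'\le\tfrac14\mu^2m^2m'+2\mu\eta m.
\]
We integrate this over the range of $S$ and use \eqref{defect} to get
\[
\|\nabla S\|_2^2\le\frac{\mu^2}{12}+C\mu^{3/2}.
\]
Now \eqref{E-up} follows from $\sqrt E=\|\nabla\Psi\|_2\le\|\nabla S\|_2+\sqrt\mu$.

Next, let $\mu\le1$. Then $E\le C\mu$ by \eqref{E-up}, so Proposition~\ref{prop-grid}(c) bounds $\tilde\zeta$, $|\tilde\Psi|$ and $|\tilde\Phi|$ from above by $C\sqrt\mu$. By \eqref{S-low} we also have $\tilde\zeta=S+\tilde\Psi\ge-C\sqrt\mu$. Therefore $|g|\le C\sqrt\mu$. The identity \eqref{identity} with $p=1$ says that
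\[
\mu\int\exp(g)\,dx=\int\exp(g)|\nabla\Phi|^2dx,
\]
and \eqref{E-small} follows from \eqref{energy}. \qed

\subsection{The proof of Lemma \ref{lem-B}}

In this subsection and the next, $\mu$ exceeds a large universal constant, and
\[
\delta=\mu^{-1/2},\qquad N=\ln\frac1\delta,\qquad R=\frac1N,\qquad J=\sqrt{N\ln N}.
\]
In this notation \eqref{E-low} becomes
\begin{equation}\label{goal}
E\ge\frac2\pi N^3\Big(1-\frac{CJ}N\Big),
\end{equation}
so we may and do assume that $E\le N^3$. We write $\ln_+s=\ln\max\{s,1\}$.

We will construct a short chain of points along which $\Phi$ increases by about $N$ or more. The level curves of $\Phi$ must then crowd together near the chain, which forces $E$ to be large. The next lemma supplies one link of the chain, and shows that a link much longer than $\delta$ comes with an increase of $\zeta$.

\begin{lemma}\label{lem-step}
For each $y\in\Rm^2$, either
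\begin{equation}\label{stop}
g(y)\le\max g-N+CJ,
\end{equation}
or there is $y'\in\Rm^2$ with $|y'-y|\le R$ such that
\begin{equation}\label{step}
J\le\Phi(y')-\Phi(y)\le J+1,\qquad
\ln_+\frac{|y'-y|}\delta\le\zeta(y')-\zeta(y)+C\ln N.
\end{equation}
\end{lemma}

We prove it in the next subsection. Let $y_0$ be a maximum point of $g$, and define $y_i=y_{i-1}'$ recursively. We stop at the first $k$ for which either \eqref{stop} holds at $y_k$ or
\[
\tau:=\Phi(y_k)-\Phi(y_0)\ge2N.
\]
Then $\tau\le3N$ and $k\le3N/J$, so that $k\ln N\le3J$. Put
\[
d_i=|y_i-y_{i-1}|,\qquad\ell_i=\ln_+\frac{d_i}\delta,\qquad\ell=\sum_{i=1}^k\ell_i.
\]
Summing \eqref{step} and using $\zeta=\Phi+g$, we get $\ell\le\tau+g(y_k)-\max g+CJ$. According to the reason for stopping, we have
\begin{equation}\label{cases}
\text{either}\quad N+\ell\le\tau+CJ,\qquad\text{or}\quad\tau\ge2N\ \text{ and }\ \ell\le\tau+CJ.
\end{equation}
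Each alternative implies
\begin{equation}\label{chain}
\tau\ge N-CJ,\qquad\ell\le4N,\qquad N+\ell\le\frac{\tau^2}N\Big(1+\frac{CJ}N\Big).
\end{equation}
Indeed, the first two bounds are immediate. The third follows from $\tau\ge N-CJ$ in the first case, and from $N+\ell\le2\tau\le\tau^2/N$ in the second.

We now apply the length--area method with the weight
\[
\sigma(x)=\frac{{\bf 1}_{\{d(x)<R\}}}{\max\{d(x),\delta\}},\qquad d(x)=\dist(x,\{y_0,\dots,y_k\}).
\]
Its support lies within distance $(k+1)R<1/2$ of $y_0$, and hence in a unit square. By \eqref{energy},
\begin{equation}\label{LA}
\Big(\int_{\Rm^2}\sigma|\nabla\Phi|\,dx\Big)^2\le E\int_{\Rm^2}\sigma^2dx.
\end{equation}

Consider the right side first. The set $B(y_i,\rho)\setminus B(y_{i-1},\rho)$ has area at most $\min\{\pi\rho^2,2\rho d_i\}$. Therefore
\begin{align}
\int_{\Rm^2}\sigma^2dx&=\int_\delta^\infty\frac2{\rho^3}\,\big|\{d<\min\{\rho,R\}\}\big|\,d\rho\notag\\
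&\le\int_\delta^\infty\frac2{\rho^3}\Big(\pi\min\{\rho,R\}^2+\sum_{i=1}^k\min\{\pi\rho^2,2\rho d_i\}\Big)d\rho\notag\\
&\le2\pi N+\pi+\sum_{i=1}^k(2\pi\ell_i+4)\le\frac{2\pi\tau^2}N\Big(1+\frac{CJ}N\Big).\label{area}
\end{align}
Here we split the $i$th integral at $\rho=\max\{d_i,\delta\}$, and then used \eqref{chain} and $k\le J$.

For the left side, let $t\in(\Phi(y_{i-1}),\Phi(y_i))$ be a regular value of $\Phi$; by Sard's theorem almost every $t$ is one. The segment from $y_{i-1}$ to $y_i$ contains a point $z$ with $\Phi(z)=t$, and $d(z)\le d_i$. The component of $\{\Phi=t\}\subset\Rm^2$ through $z$ is not a closed loop, since the maximum principle would make $\Phi$ constant inside it. It is therefore a curve that goes to infinity in both directions. The function $d$ is $1$-Lipschitz, so the integral of $\sigma$ along each of the two halves of this curve is at least
\[
\int_{\max\{d_i,\delta\}}^R\frac{d\rho}\rho=N-\ln N-\ell_i.
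\]
The coarea formula, \eqref{step} and \eqref{chain} now give
\begin{equation}\label{length}
\int_{\Rm^2}\sigma|\nabla\Phi|\,dx\ge2\tau(N-\ln N)-2(J+1)\ell\ge2\tau N\Big(1-\frac{CJ}N\Big).
\end{equation}
Inserting \eqref{area} and \eqref{length} in \eqref{LA}, we obtain \eqref{goal}. \qed

\subsection{The proof of Lemma \ref{lem-step}}

We first show that $g$ cannot remain close to its maximum on a large connected set.

\begin{prop}\label{prop-global}
If $\Gamma\subset\Rm^2$ is connected and $\diam\Gamma\ge R$, then
\[
\inf_\Gamma g\le\max g-N+C\ln N.
\]
\end{prop}

\begin{proof}
Let $p=1+1/N$ and $h=\exp(p(g-\max g))\le1$. From \eqref{energy} and \eqref{identity} we get
\[
\int h|\nabla\Phi|^2dx\le E,\qquad\int h\,dx\le2E\delta^2,\qquad\int h|\nabla\zeta|^2dx\le2NE.
\]
Since $|\nabla h|\le2h(|\nabla\zeta|+|\nabla\Phi|)$ and $E\le N^3$, the Schwarz inequality yields
\[
\int(h+|\nabla h|)\,dx\le CN^4\delta.
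\]
The projection of $\Gamma$ on one of the axes, say the first, contains an interval of length $R/2$. For $x_1$ in this interval,
\[
\inf_\Gamma h\le\max_{x_2}h(x_1,x_2)\le\int_0^1(h+|h_{x_2}|)\,dx_2.
\]
Integration in $x_1$ gives $\inf_\Gamma h\le CN^5\delta$. It remains to take logarithms and note that $N/p\ge N-1$.
\end{proof}

\noindent{\it Proof of Lemma \ref{lem-step}.}
Since we have no bound on $u$, we cannot localize with cutoffs in $x$. We use functions of $\psi$ and $\Phi$ instead. For $0<s\le1/2$ let
\[
a_s=\frac\psi{\psi(y)}-1+s,\qquad b_s=\Phi(y)+J+s-\Phi,
\]
and let $U_s$ be the component of the open set $\{a_s>0\}\cap\{b_s>0\}\subset\Rm^2$ that contains $y$. These sets increase with $s$. On $U_{1/2}$ we have $g\ge g(y)-J-2$. If $\diam U_{1/2}\ge R$, then \eqref{stop} follows from Proposition~\ref{prop-global}.

Assume therefore that $\diam U_{1/2}<R$. The function $\omega(s)=\ln_+(\delta^{-1}\diam U_s)$ is then non-decreasing, with values in $[0,N]$. Let $\eps=1/(2\lceil N\rceil+2)$. By the pigeonhole principle, some $s\in\{\eps,2\eps,\dots,\lceil N\rceil\eps\}$ satisfies
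\begin{equation}\label{pigeon}
\omega(s+\eps)\le\omega(s)+1.
\end{equation}
Write $U,a,b$ for $U_{s+\eps},a_{s+\eps},b_{s+\eps}$. Then
\[
La\ge\mu a,\qquad L^*b=0,\qquad ab=0\ \text{on }\partial U,\qquad a,b>\eps\ \text{on }U_s.
\]

Let $y'$ be a maximum point of $\psi$ on $\overline U$, and let $M=\psi(y')/\psi(y)\ge1$. Clearly $|y'-y|\le R$. Since $L\psi>0$, the point $y'$ lies on $\partial U$. As $a(y')>0$, we must have $b(y')=0$. This is the first claim in \eqref{step}.

For the second claim, let $G\in C^{1,1}(\Rm)$ be defined by $G(0)=0$ and $G'(z)=\min\{z_+,\eps\}$. Then
\[
G''={\bf 1}_{(0,\eps)},\qquad(G')^2\le2G,\qquad G(z)\le\eps z_+.
\]
The vector field
\[
X=G(b)\nabla G(a)-G(a)\nabla G(b)-G(a)G(b)\,u
\]
is locally Lipschitz and vanishes on $\partial U$. Thus $X{\bf 1}_U$ is Lipschitz with compact support, and $\int_U\nabla\cdot X\,dx=0$. No regularity of $\partial U$ is needed here. Almost everywhere,
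\[
\nabla\cdot X=G(b)\big[G''(a)|\nabla a|^2+G'(a)La\big]-G(a)G''(b)|\nabla b|^2.
\]
In $U$ we have $La\ge\mu G'(a)$ and $G(a)\le\eps M$. Moreover, $\nabla b=-\nabla\Phi$ and $U$ lies in a unit square. Hence
\begin{equation}\label{cacc}
\int_UG(b)\big[G''(a)|\nabla a|^2+\mu G'(a)^2\big]dx\le\int_UG(a)G''(b)|\nabla b|^2dx\le\eps ME.
\end{equation}

The function $v=G'(a)G'(b){\bf 1}_U$ is Lipschitz, has compact support, and equals $\eps^2$ on $U_s$. In $U$ it satisfies
\[
v^2\le2G(b)G'(a)^2,\qquad|\nabla v|^2\le4G(b)G''(a)|\nabla a|^2+4G(a)G''(b)|\nabla b|^2.
\]
So \eqref{cacc} implies
\[
\frac1\delta\int_{\Rm^2}|\nabla(v^2)|\,dx\le\int_{\Rm^2}\big(|\nabla v|^2+\mu v^2\big)dx\le8\eps ME.
\]
On the other hand, $U_s$ is connected, so its projection on a suitable line is an interval of length $\diam U_s$. Along each perpendicular line through this interval, $v^2$ has total variation at least $2\eps^4$. It follows that
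\[
\delta^{-1}\diam U_s\le4\eps^{-3}ME\le CN^6M.
\]
Combining this with \eqref{pigeon}, we conclude that
\[
\ln_+\frac{|y'-y|}\delta\le\omega(s+\eps)\le\ln M+C\ln N=\zeta(y')-\zeta(y)+C\ln N.
\]
This proves the second claim in \eqref{step}. \qed

\section{Higher dimensions and extremal examples}\label{sec-ex}

\subsection{The proof of Theorem \ref{thm-nd}}

Let $\lambda=\min\{\lambda_e(r),\lambda_{-e}(r)\}$ and $\mu_\pm=\mu_{\pm e}(\lambda)\le r$. Let $\zeta_\pm$ be the functions $\zeta$ for this $\lambda$ and the directions $\pm e$, and let $\Psi=\lambda(\chi_e-x\cdot e)$. The functions $S_\pm=\zeta_\pm\mp\Psi$ are periodic with mean zero, and
\begin{equation}\label{Spm}
LS_\pm=\mu_\pm-|\nabla\zeta_\pm|^2.
\end{equation}
Hence $S_\pm\ge-C_nr$ by \eqref{S-low}. Their sum $Z=S_++S_-$ equals $\zeta_++\zeta_-$, so $\|\nabla Z\|_2\le2\sqrt r$ by \eqref{mu}.

Testing \eqref{Spm} with $S_\pm$ gives $\|\nabla S_\pm\|_2^2=\int S_\pm|\nabla\zeta_\pm|^2dx$. Testing the sum of the two equations with $Z$ then gives
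\begin{align*}
4r\ge\|\nabla Z\|_2^2&=\int Z\big(|\nabla\zeta_+|^2+|\nabla\zeta_-|^2\big)dx\\
&=\|\nabla S_+\|_2^2+\|\nabla S_-\|_2^2+\int\big(S_-|\nabla\zeta_+|^2+S_+|\nabla\zeta_-|^2\big)dx\\
&\ge\|\nabla S_+\|_2^2-2C_nr^2.
\end{align*}
Therefore, with a new $C_n$,
\[
\lambda\sqrt{D_e(u)}=\|\nabla\Psi\|_2\le\|\nabla\zeta_+\|_2+\|\nabla S_+\|_2\le3\sqrt r+C_nr.
\]
By \eqref{var-low}, the larger of the two speeds is at least $r/\lambda$, and \eqref{nd} follows. \qed

\subsection{Examples}

In both examples $e=e_1$. We consider flows $Au$ with a fixed profile $u$ and a large amplitude $A$.

\begin{example}\label{ex-shear}{\bf Shear flows.}
Let $u=(\alpha(x_2),0)$, with $\alpha\not\equiv0$ smooth and of mean zero. Let $\chi$ be the mean-zero periodic solution of $-\chi''=\alpha$, let $\gamma=\|\chi'\|_2$, and let $\kappa(\lambda)$ be the principal periodic eigenvalue of $d^2/dx_2^2+\lambda\alpha$. For the flow $Au$ we have $D_e=1+A^2\gamma^2$ and $\mu_e(\lambda)=\lambda^2+\kappa(A\lambda)$. Thus, as in \cite[Section 3.2]{RZ},
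\begin{equation}\label{shear}
\lim_{A\to\infty}\frac{c_e^*(Au,r)}{\sqrt{D_e(Au)}}=\frac1\gamma\inf_{\lambda>0}\frac{r+\kappa(\lambda)}\lambda.
\end{equation}

Since $\kappa(\lambda)\le\lambda\max\alpha$, this limit is at most $\gamma^{-1}\max\alpha$. Let $1-\alpha$ be a probability density that concentrates at $x_2=0$. Then $\alpha\le1$ and $\chi'\to\frac12-x_2$ in $L^2(0,1)$, so $\gamma^2\to1/12$. This proves $K_-(r)\le2\sqrt3$. In three dimensions the same choice, with $\alpha=\alpha(x_2,x_3)$, gives $\gamma\to\infty$, because a point mass does not belong to $H^{-1}(\Tm^2)$. So both directions are needed in \eqref{nd}, in agreement with \cite{Z2}.

To treat small $r$, we expand the simple eigenvalue $\kappa$ at $\lambda=0$. The eigenfunction with mean $1$ is $\varphi=1+\lambda\chi+\lambda^2\varphi_2+O(\lambda^3)$, where $-\varphi_2''=\alpha\chi-\gamma^2$. Hence
\[
\kappa(\lambda)=\lambda\int_0^1\alpha\varphi\,dx_2=\gamma^2\lambda^2+\beta\lambda^3+O(\lambda^4),\qquad\beta=\int_0^1\alpha\chi^2dx_2.
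\]
By convexity, the infimum in \eqref{shear} is attained where $\lambda\kappa'-\kappa=r$, that is, at $\lambda=\sqrt r/\gamma+O(r)$. The limit in \eqref{shear} is therefore
\[
2\sqrt r+\beta\gamma^{-3}r+O(r^{3/2})\qquad\text{as }r\to0.
\]
The choices $\chi=\pm(\cos2\pi x_2+\cos4\pi x_2)$ give $\beta=\pm6\pi^2$. This proves the last claim in Theorem~\ref{thm-main}(iii).
\end{example}

\begin{example}\label{ex-needle}{\bf Needle-shaped eddies.}
Fix a large $r$, and let
\[
\delta=r^{-1/2},\qquad\rho(x)=\delta^{-1}\dist\big(x,[3\delta,1-3\delta]\times\{0\}\big).
\]
Where $\rho>0$, this function is locally $C^{1,1}$, with $|\nabla\rho|^2=r$ and $0\le\Delta\rho\le r/\rho$. Define the cell $\calC$ and its collar $\calA$ by
\[
\calC=\{\rho\le2\}\subset[\delta,1-\delta]\times[-2\delta,2\delta],\qquad\calA=\{2<\rho<4\}.
\]
The integer translates of $\calC$ are pairwise disjoint, and none of them meets $\calA$. Choose a smooth $H$ with $H'>0$ on $(1,2)$ and $H'=0$ elsewhere. Let $u=\nabla^\perp H(\rho)$ on $\calC$, extend it periodically, and set $u=0$ outside the translates of $\calC$. This is a flow. We will show that for some $A$,
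\begin{equation}\label{needle}
D_e(Au)\le\frac1\pi\ln r+C,\qquad\lambda_A\le\frac12\ln r+C,
\end{equation}
where $\lambda_A$ denotes $\lambda_e(r)$ for the flow $Au$. By \eqref{var-low}, this gives
\[
K_+(r)\ge\frac{2\sqrt\pi\,r}{(\ln r+C)^{3/2}},
\]
which is the remaining inequality in \eqref{main-up}.

\medskip
\noindent{\it The effective diffusivity.}
We bound $D_e$ by the energy of a first integral, in the spirit of \cite{FP}. Define $W$ on $[-\frac12,\frac12]\times[0,\frac12]$, in polar coordinates $(s,\theta)$, by
\[
W=\min\Big\{\frac s\delta,1\Big\}\Big(\frac12-\frac\theta\pi\Big)\qquad\text{for }s\le\frac14.
\]
Extend it to the rest of the rectangle, with a universal Lipschitz constant there, so that $W=\pm\frac12$ on $\{x_1=\pm\frac12\}$ and on $\{x_2=0,\ \pm x_1\ge\frac14\}$. Let
\[
w(x)=W\big(x_1,(|x_2|-2\delta)_+\big)\qquad\text{on }[-\tfrac12,\tfrac12]^2,
\]
and extend $w$ so that $w-x_1$ is periodic. Then $w$ is Lipschitz and constant on each translate of $\calC$, so $u\cdot\nabla w=0$. Each of the two half-annuli $\delta<s<\frac14$ contributes $\frac1\pi\ln\frac1{4\delta}$ to $\|\nabla w\|_2^2$, and the rest of the square contributes at most $C$. Thus
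\[
\|\nabla w\|_2^2\le\frac1\pi\ln r+C.
\]
Let $\Theta=x_1-\chi_e$, with $\chi_e$ the corrector for $Au$. Then $\Delta\Theta=Au\cdot\nabla(\Theta-w)$. Testing this with the periodic function $\Theta-w$ gives $\int\nabla\Theta\cdot\nabla(\Theta-w)\,dx=0$. Hence $D_e(Au)=\|\nabla\Theta\|_2^2\le\|\nabla w\|_2^2$ for every $A$, and the first bound in \eqref{needle} holds.

\medskip
\noindent{\it The limit $A\to\infty$.}
We use a compactness argument as in \cite{BHN2,Z1}. Let $\psi_A$ solve \eqref{eig} for the flow $Au$, with $\mu=r$ and $\lambda=\lambda_A\le\sqrt r$. Normalize it so that the periodic function $\varphi_A=\psi_A\exp(\lambda_Aw)$ has $\|\varphi_A\|_2=1$. Multiplying the equation by $\psi_A\exp(2\lambda_Aw)$ and integrating over a period, we get
\[
\|\nabla\varphi_A\|_2^2+r=\lambda_A^2\int\varphi_A^2|\nabla w|^2dx\le r\|\nabla w\|_\infty^2.
\]
So along some sequence $A\to\infty$ we have $\lambda_A\to\lambda$, and $\psi_A\to\psi$ weakly in $H^1_{\rm loc}$ and strongly in $L^2_{\rm loc}$. The limit is non-negative, not identically zero, periodic in $x_2$, and
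\[
\psi(x)=\exp(\lambda)\,\psi(x+e_1).
\]
Dividing the equation by $A$ and passing to the limit shows that $u\cdot\nabla\psi=0$. Also,
\begin{equation}\label{weak}
\int_{\Rm^2}(\nabla\psi\cdot\nabla v+r\psi v)\,dx=0
\end{equation}
for every compactly supported $v\in H^1(\Rm^2)$ with $u\cdot\nabla v=0$, since this is true for each $\psi_A$. In particular, $\Delta\psi=r\psi$ outside the translates of $\calC$.

On $\{1<\rho<2\}$ the function $\psi$ depends only on $\rho$. Its trace on $\partial\calC$ is thus a constant $\psi_0\ge0$. Taking $v=(\psi-\psi_0)_+{\bf 1}_{\calC}$ in \eqref{weak}, we see that $\psi\le\psi_0$ on $\calC$.

\medskip
\noindent{\it The decay rate.}
Let $V=F(\rho)$, where $F$ is a fixed $C^2$ function which is constant on $[0,1]$ and equals $(4-\rho)_+^4/16$ for $\rho\ge2$. Then $u\cdot\nabla V=0$, and $|\Delta V-rV|\le Cr$ on $\calC$. In the collar $\calA$,
\begin{equation}\label{sub}
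\Delta V-rV\ge r\Big(F''+\frac12F'-F\Big)\ge\frac r4(4-\rho)^2.
\end{equation}
Taking $v=V$ in \eqref{weak} gives $\int_{\Rm^2}\psi(\Delta V-rV)\,dx=0$. Since $|\calC|\le4\delta$, it follows that
\begin{equation}\label{balance}
\int_{\calA}(4-\rho)^2\psi\,dx\le C\delta\psi_0.
\end{equation}
If $\psi_0$ were zero, then $\psi$ would vanish on $\calA$ and on all translates of $\calC$. The strong maximum principle in the connected complement of these translates would then give $\psi\equiv0$. Hence $\psi_0>0$.

We have $V=1$ on $\{\rho=2\}$ and $V=0$ on $\{\rho=4\}$. So \eqref{sub} and the maximum principle yield $\psi\ge\psi_0V$ in $\calA$. Let $B=B(0,\delta/2)$. On both $B$ and $B+e_1$ we have $\frac52<\rho<\frac72$, and therefore
\[
\psi(x)=\exp(\lambda)\,\psi(x+e_1)\ge2^{-8}\exp(\lambda)\,\psi_0\qquad\text{for }x\in B.
\]
Restricting the integral in \eqref{balance} to $B$, we obtain $\delta^2\exp(\lambda)\le C\delta$. That is, $\lambda\le\frac12\ln r+C$. The second bound in \eqref{needle} thus holds for all large $A$ in our sequence, and the proof of Theorem~\ref{thm-main} is complete.
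\end{example}

\end{document}
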